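\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Cset}{\mathbb C}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\ol}{\overline}
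\newcommand{\Dop}{\Delta^{\mathrm{op}}}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{Quantum Haar Integrals for Kac--Moody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reshetikhin and Yakimov wrote the Haar integral of a $q$-deformed compact simple Lie group as an average of traces in irreducible $*$-representations. We extend their theorem to all symmetrizable Kac--Moody algebras. The function algebra is taken in a form which is twisted by the unitarized $R$-matrix and which is isomorphic to the usual one in finite type. In finite and affine type a normalized invariant integral exists for every $q>1$. In indefinite type it exists exactly when $q$ exceeds the largest zero of a specialized Weyl--Kac denominator. Whenever it exists it is unique, bi-invariant, and given by a trace formula. For the remaining values of $q$ the formula defines an infinite bi-invariant weight. Schur orthogonality relations are proved in both cases. As an application we compute the associated $c$-function, which for loop groups is a ratio of theta functions.
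\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra, let $K$ be the unitary form of the corresponding group, and let $q>1$. If $\g$ is finite dimensional, the quantized algebra $\CC_q(K)$ of continuous functions on $K$ has a unique invariant state $H$. Its irreducible representations $\pi_{w,t}$ are indexed by the Weyl group $W$ and the maximal torus $T$ \cite{S}. Extending the case of $SU_2$ \cite{VS}, Reshetikhin and Yakimov \cite[Theorem 5.2]{RY} proved that
\begin{equation}\label{RY}
H(c)=\prod_{\be\in\De_+}\big(q^{(2\rho,\be)}-1\big)\int_T\tr\pi_{w_\circ,t}\big(a_{\rho,w_\circ}a_{\rho,w_\circ}^*c\big)\,dt .
\end{equation}
Here $w_\circ$ is the longest element of $W$, and $a_{\rho,w_\circ}$ is a matrix coefficient between the highest and the lowest weight vector of the module $L(\rho)$.

The representation theory behind \eqref{RY} has since been carried over to quotients by Poisson--Lie subgroups \cite{NT}. Invariant integrals have been studied on quantized twisted adjoint orbits \cite{DC2} and on totally positive split real quantum groups \cite{DJM}. All of this concerns Cartan matrices of finite type. For Kac--Moody algebras the modules attached to the elements of $W$ are available \cite{N,T}, but we know of no construction of a quantum invariant integral. The classical problem was posed by Pickrell \cite[Conjecture 0.1.3]{P1}. He conjectured the existence and uniqueness of bi-invariant measures on a completion of any symmetrizable Kac--Moody group, and proved existence in affine type. See \cite{P2,B} for later work on loop groups.

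In this paper we solve the quantum problem for every symmetrizable $\g$. When $\dim\g=\infty$ there is no longest element and there are no lowest weight vectors. There is also no general theorem that provides an invariant state, and the most obvious version of $\CC_q(K)$ has no bi-invariant integral (Remark \ref{untwisted}). We therefore start by translating the finite dimensional picture by $w_\circ$. This moves the largest Bruhat cell to the cell of the Gauss decomposition, and it twists the product of matrix coefficients by Drinfeld's unitarized $R$-matrix. The twisted description makes sense for all $\g$. It gives a $C^*$-algebra $\CC$, with two actions of $U_q\g$ on a dense subalgebra, which is $\CC_q(K)$ in finite type.

Our first result is the construction of irreducible representations $\pi_t$, $t\in T$, of $\CC$ which take the place of $\pi_{w_\circ,t}$. They act in a completion of the negative part $U^-$ of $U_q\g$ and are limits of unitarized $R$-matrices. The main result, Theorem \ref{main}, states that $\CC$ has a normalized invariant integral if and only if
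\[
\sum_{\be\in\De_+}\mult(\be)\,q^{-(2\rho,\be)}<\infty .
\]
The integral is then unique and bi-invariant, and
\[
H(c)=\prod_{\be\in\De_+}\big(1-q^{-(2\rho,\be)}\big)^{\mult\be}\int_T\tr\pi_t(a_\rho a_\rho^*c)\,dt .
\]
The condition always holds in finite and affine type. In indefinite type it holds exactly above an explicit critical value $q_c>1$. For $q\le q_c$ the integral over $T$ is an infinite bi-invariant weight, for which all sufficiently dominant modules $L(\La)$ are square integrable. In finite type we recover \eqref{RY}, by a proof that does not use reduced decompositions. We make no claim about the classical conjecture.

Several ideas come from earlier work. The unitarized $R$-matrix is from \cite{D2}, and its relation to $w_\circ$ in finite type is from \cite{KT}. The module $U^-$ is Kashiwara's $q$-boson module \cite{Kas}. In finite type it was identified with the space of $\pi_{w_\circ,t}$ in \cite{KOY,T}. Again in finite type, De Commer and Neshveyev \cite{DN} used degenerations of $U_q\g$ to realize its action on quantum flag manifolds as an adjoint action; see also \cite{DC1}. Lemma \ref{inner} is a statement of that kind.

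Section 2 collects what we need about $U_q\g$. The algebra $\CC$ is defined in Section 3 and the representations $\pi_t$ are constructed in Section 4. Section 5 contains the main theorem and its proof. Section 6 treats the $c$-function.

\section{Preliminaries on quantized Kac--Moody algebras}

\subsection{Root data}
Let $\g$ be the Kac--Moody algebra of an indecomposable symmetrizable generalized Cartan matrix $(a_{ij})_{i,j=1}^l$ \cite{Kac}. Fix a nondegenerate invariant form on $\h^*_\Rset$ with $(\al_i,\al_j)=d_ia_{ij}$, where the $d_i$ are relatively prime positive integers. Fix a lattice $P$ of integral weights which spans $\h_\Rset^*$ and contains the simple roots and a set of fundamental weights. The sum of the latter is $\rho$, so $(\rho,\al_i)=d_i$. We write $P_+$ for the dominant weights in $P$, $Q$ for the root lattice, $Q_+$ for its positive cone, and $\De_+$ for the positive roots. Put
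\[
C_\la=(\la,\la+2\rho),\qquad T=\operatorname{Hom}(P,S^1),
\]
and let $dt$ be the invariant probability measure on $T$. Throughout, $q>1$ is real and $q_i=q^{d_i}$. Inner products are linear in the second variable.

\subsection{The algebra $U_q\g$ and its modules}
On the free algebra with generators $F_1,\dots,F_l$ define operators $r_i$ and a Hermitian form by
\begin{equation}\label{form}
\begin{gathered}
r_i1=0,\qquad r_i(F_jy)=\delta_{ij}y+q^{(\al_i,\al_j)}F_j\,r_iy,\\
\langle1,1\rangle=1,\qquad\langle F_ix,y\rangle=\langle x,r_iy\rangle .
\end{gathered}
\end{equation}
As in \cite[Chapter 1]{L}, let $U^-$ be the quotient by the radical of the form. The quantum Serre relations hold in it. The Hopf $*$-algebra $U_q\g$ is generated by $U^-$ and selfadjoint group-like elements $K_\mu$, $\mu\in P$, which form a copy of $P$. With $K_i=K_{\al_i}$, the remaining relations and the coproduct are
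\begin{gather}
K_\mu F_i=q^{-(\mu,\al_i)}F_iK_\mu,\qquad
F_i^*F_j-q^{(\al_i,\al_j)}F_jF_i^*=\delta_{ij}(1-K_i^{-2}),\label{rel}\\
\De(F_i)=F_i\ot1+K_i^{-1}\ot F_i.\nonumber
\end{gather}
The elements $E_i=K_iF_i^*$ and $F_i$ are the usual generators $X_i^\pm$ multiplied by $(q_i-q_i^{-1})^{1/2}$. The $E_i$ generate $U^+$. We have $S(F_i)=-K_iF_i$, $S(F_i^*)=-K_iF_i^*$ and $S^2(x)=K_{2\rho}xK_{-2\rho}$. Let $U_{(i)}$ be the Hopf $*$-subalgebra generated by $F_i$ and all $K_\mu$.

All modules are $P$-graded, with $K_\mu$ acting by $q^{(\mu,\nu)}$ in weight $\nu$. For $\La\in P_+$ the simple module $L(\La)$ with highest weight vector $v_\La$ is integrable. Tensor products of such modules are direct sums of such modules. The quantum Casimir operator acts by $q^{C_\la}$ on any module of highest weight $\la$. See \cite[Chapters 3 and 6]{L}, and \cite{ARS} for numerical $q$ which is not a root of unity. The next lemma is standard; we recall why it holds for every $q>1$.

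\begin{lemma}\label{char}
(i) The character of $L(\La)$, $\La\in P_+$, is given by the Weyl--Kac formula, and $\ch U^-=\prod_{\be\in\De_+}(1-e^{-\be})^{-\mult\be}$.

(ii) The map $U^-_{-\ga}\to L(\La)_{\La-\ga}$, $x\mapsto xv_\La$, is bijective if $(\La,\al_i^\vee)\ge\hgt\ga$ for all $i$.

(iii) $L(\La)$ has a unique inner product with $\|v_\La\|=1$ for which it is a $*$-representation.
\end{lemma}

\begin{proof}
The proof in \cite[\S10.4]{Kac} uses the Casimir operator, the $W$-invariance of $\ch L(\La)$, and the skew invariance of $e^\rho/\ch U^-$. Only the last needs comment. If $F_ix=0$ in $U^-$, a suitable power of $r_i$ shows that $x=0$. By reversing words, right multiplication by $F_i$ is also injective. So the quotient $U^-/U^-F_i$ of the Verma module of weight $0$ has character $(1-e^{-\al_i})\ch U^-$. By the Serre relations $F_i$ is locally nilpotent on this quotient. Hence its character is $s_i$-invariant, which gives the skew invariance. Thus
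\[
\ch L(\La)=\ch U^-\sum_{w\in W}(-1)^{\ell(w)}e^{w(\La+\rho)-\rho}.
\]
Taking $\La=0$ and using the classical denominator identity gives (i). The terms with $w\ne1$ do not contribute to the weight in (ii), which proves (ii).

For (iii), take the Gram matrix of the contravariant form on the vectors of a fixed weight obtained from $v_\La$ by monomials in the $X_i^-$. It is continuous in $q\in[1,\infty)$ and has constant rank by (i). It is positive semidefinite at $q=1$ \cite[Theorem 11.7]{Kac}, hence for all $q$.
\end{proof}

\subsection{The unitarized $R$-matrix}
Let $V=L(\la)$ and $V'=L(\la')$, and let $\Psi$ act on $V_\mu\ot V'_\nu$ by $q^{(\mu,\nu)}$. The $R$-matrix is the unique universal expression
\begin{equation}\label{R}
R=\Psi\sum_{\ga\in Q_+}\Theta_\ga,\qquad\Theta_\ga\in U^+_\ga\ot U^-_{-\ga},\quad\Theta_0=1,
\end{equation}
with $R\De(x)=\Dop(x)R$ \cite[Chapter 4]{L}. One has $\Theta_{\al_i}=E_i\ot F_i$, and uniqueness gives $R^*=R_{21}$. By Drinfeld's formula \cite{D1} for $R_{21}R$ in terms of the Casimir operator, $|R|=(R^*R)^{1/2}$ satisfies
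\begin{equation}\label{absR}
|R|=q^{(C_\nu-C_\la-C_{\la'})/2}\quad\text{on every submodule } L(\nu)\subset V\ot V'.
\end{equation}
Here $C_{\la+\la'}-C_\nu=(\la+\la'-\nu,\la+\la'+\nu+2\rho)\ge0$. So $R$ is \emph{bounded} on $V\ot V'$, although $R^{-1}$ need not be.

The unitarized $R$-matrix \cite{D2} is the unitary operator $\bar R=R|R|^{-1}$. It intertwines $\De$ with $\Dop$, and
\begin{equation}\label{polar}
\bar R_{21}=\bar R^*,\qquad R_{21}=|R|\bar R^*,\qquad\bar R=R_{21}^{-1}|R| .
\end{equation}

\section{Quantized algebras of functions}

\subsection{Unitary families}
Let $\mathcal H$ be a Hilbert space. Suppose that for each $\La\in P_+$ we are given a unitary $Y^\La$ on the completion of $L(\La)\ot\mathcal H$. If $V$ is an orthogonal sum of modules $L(\La)$, let $Y^V$ be the corresponding sum of the $Y^\La$. These operators commute with bounded module maps.

\begin{definition}
The collection $Y$ is a \emph{unitary family} if
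\begin{equation}\label{mult}
Y^V_{13}Y^{V'}_{23}=\bar R_{12}\,Y^{V\ot V'}
\end{equation}
for all $V=L(\la)$ and $V'=L(\la')$ with $\la,\la'\in P_+$.
\end{definition}

In particular $Y^0=1$. If $Y$ is a unitary family and $t,t'\in T$, then so is $(t\ot1)Y(t'\ot1)$.

\begin{lemma}\label{adjoint}
If $Y$ is a unitary family, then so is $Y^*$, and
\begin{equation}\label{RTT}
Y^{V'}_{23}Y^V_{13}R_{12}=R_{21}Y^V_{13}Y^{V'}_{23}.
\end{equation}
\end{lemma}

\begin{proof}
The composition of $\bar R$ with the flip is a unitary module map $V\ot V'\to V'\ot V$. Hence \eqref{mult} for the pair $(V',V)$, conjugated by the flip, reads
\[
Y^{V'}_{23}Y^V_{13}=\bar R_{21}\bar R\,Y^{V\ot V'}\bar R^*=Y^{V\ot V'}\bar R^*.
\]
The adjoint of this identity is \eqref{mult} for $Y^*$. It also shows that the left side of \eqref{RTT} is $Y^{V\ot V'}|R|$. By \eqref{polar} the right side is $|R|Y^{V\ot V'}$, and $|R|$ is a module map.
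\end{proof}

\subsection{The algebras $\A$ and $\CC$}
Let $\TT$ be the free unital $*$-algebra on symbols $u^\La_{\xi,\eta}$, where $\La\in P_+$, antilinear in $\xi\in L(\La)$ and linear in $\eta\in L(\La)$. A unitary family $Y$ defines a $*$-representation $\pi_Y$ of $\TT$ by
\[
\langle x,\pi_Y(u^\La_{\xi,\eta})y\rangle=\langle\xi\ot x,Y^\La(\eta\ot y)\rangle,\qquad x,y\in\mathcal H.
\]
Let $I$ be the intersection of the kernels of all $\pi_Y$. Put $\A=\TT/I$, and let $\CC$ be the completion of $\A$ in the norm $\sup_Y\|\pi_Y(c)\|$. The supremum is finite because $\|\pi_Y(u^\La_{\xi,\eta})\|\le\|\xi\|\|\eta\|$. We often omit $\La$, and we set
\[
a_\La=u^\La_{v_\La,v_\La}.
\]
By Lemma \ref{adjoint} there is an involutive $*$-automorphism $\kappa$ of $\A$ and of $\CC$ with
\[
\kappa(u_{\xi,\eta})=u_{\eta,\xi}^*,\qquad\pi_Y\circ\kappa=\pi_{Y^*}.
\]
Give $u_{\xi,\eta}$ the \emph{biweight} $(\wt\xi,\wt\eta)$, and its adjoint the opposite biweight. Translating unitary families by $T\times T$ shows that $I$ is homogeneous.

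Define a left action of $U_q\g$ on $\TT$ by $x\lact1=\epsilon(x)1$ and
\[
x\lact u_{\xi,\eta}=u_{\xi,x\eta},\qquad x\lact c^*=(S(x)^*\lact c)^*,\qquad x\lact cd=\sum(x_{(1)}\lact c)(x_{(2)}\lact d).
\]
Each $U_{(i)}$ acts locally finitely.

\begin{lemma}\label{span}
(i) The action $\lact$ descends to $\A$.

(ii) $\A$ is spanned by the products $u^\La_{\xi,\eta}(u^{\La'}_{\xi',\eta'})^*$.
\end{lemma}

\begin{proof}
(i) The action of the $i$-th copy of $U_{q_i}\mathfrak{sl}_2$ is dual to a coaction $\delta_i\colon\TT\to\TT\ot\Cset_{q_i}[SU_2]$, which is a $*$-homomorphism. Let $\sigma$ be a faithful $*$-representation of $\Cset_{q_i}[SU_2]$. Applying $\sigma$ to the matrix coefficients of the restriction of $V$ gives unitaries $G^V$ with $G^V_{13}G^{V'}_{23}=G^{V\ot V'}$. If $Y$ is a unitary family, then so is $Y_{12}G_{13}$, and its representation is $(\pi_Y\ot\sigma)\delta_i$. Therefore $\delta_i(I)\subset I\ot\Cset_{q_i}[SU_2]$. So $I$ is stable under $F_i$ and $F_i^*$, and by homogeneity under the $K_\mu$.

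(ii) By \eqref{mult} the $u_{\xi,\eta}$ span a unital subalgebra. It remains to reorder products $u^*u$. Rewrite \eqref{RTT} as the identity of bounded operators $Y_{13}R_{12}Y_{23}^*=Y_{23}^*R_{21}Y_{13}$. For weight vectors $\xi,\eta\in V$, $\xi',\eta'\in V'$ and orthonormal weight bases $\{e_m\}$, $\{e'_n\}$ it gives
\begin{multline*}
\sum_{m,n}\langle e_m\ot\xi',R(\eta\ot e'_n)\rangle\,u_{\xi,e_m}u^*_{\eta',e'_n}\\
=\sum_{m,n}\langle\xi\ot e'_n,R_{21}(e_m\ot\eta')\rangle\,u^*_{e'_n,\xi'}u_{e_m,\eta}.
\end{multline*}
By \eqref{R}, a nonzero term on the left has $\wt e_m-\wt\eta=\wt e'_n-\wt\xi'\in Q_+$. A nonzero term on the right has $\wt e_m-\wt\xi=\wt e'_n-\wt\eta'\in Q_+$. So both sums are finite and the identity holds in $\A$. On the right, the terms with $\wt e_m=\wt\xi$ add up to $q^{(\wt\xi,\wt\eta')}u^*_{\eta',\xi'}u_{\xi,\eta}$. The claim follows by induction on $\hgt(\la-\wt\xi)$.
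\end{proof}

We also obtain a right action on $\A$,
\[
c\ract x=\kappa\big(S^{-1}(x)\lact\kappa(c)\big),\qquad u_{\xi,\eta}\ract x=u_{x^*\xi,\eta},
\]
which acts on products through $\Dop$. A functional $\varphi$ is invariant under $\ract$ exactly when $\varphi\circ\kappa$ is invariant under $\lact$.

\subsection{The case of finite type}
If $\dim\g<\infty$, let $\Cset_q[K]$ be the usual Hopf $*$-algebra spanned by the matrix coefficients $c_{\xi,\eta}(x)=\langle\xi,x\eta\rangle$. Its $C^*$-envelope is $\CC_q(K)$.

\begin{proposition}\label{finite}
If $\dim\g<\infty$, there is a $*$-isomorphism $\A\cong\Cset_q[K]$ which intertwines the left actions of $U_q\g$ and extends to $\CC\cong\CC_q(K)$. It sends $a_\La$ to $c_{\xi,v_\La}$, where $\xi\in L(\La)$ is a unit vector of weight $w_\circ\La$.
\end{proposition}

\begin{proof}
By \cite[Section 7]{KT} there are invertible operators $\tau_V$, natural in $V$, with $\tau_VV_\mu=V_{w_\circ\mu}$ and
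\[
\tau_V\ot\tau_{V'}=\bar R\,\tau_{V\ot V'}.
\]
Since $\bar R$ is unitary, $|\tau|$ is group-like. Replacing $\tau$ by $\tau|\tau|^{-1}$, we may assume that $\tau$ is unitary. Then $Y$ satisfies \eqref{mult} if and only if $G=(\tau^*\ot1)Y$ satisfies $G^V_{13}G^{V'}_{23}=G^{V\ot V'}$. Such collections of unitaries $G$ are the same as $*$-representations of $\Cset_q[K]$, and these separate its elements. The isomorphism is $u_{\xi,\eta}\mapsto c_{\tau^*\xi,\eta}$.
\end{proof}

\section{The representations $\pi_t$}

\subsection{The Fock space}
Write $\F$ for the graded space $U^-$ with the form \eqref{form}, $\Om$ for its unit, and $f_i$ for left multiplication by $F_i$. Let $k_\mu$ act on $\F_\nu$ by $q^{(\mu,\nu)}$.

By Lemma \ref{char}(ii) we identify $\F_\nu$ with $L(n\rho)_{n\rho+\nu}$ for large $n$. Then $F_i$ becomes $f_i$. As $n\to\infty$ we have $K_i^{-1}\to0$ on each $\F_\nu$, so $F_i^*\to r_i$ by \eqref{rel}. Hence the inner products of the $L(n\rho)$ converge to the form \eqref{form}. That form is therefore positive semidefinite and, being nondegenerate, positive definite. We have $f_i^*=r_i$, and the joint kernel of the $f_i^*$ is $\Cset\Om$. Denote the completion of $\F$ by $\ol\F$.

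The weight spaces of $L(\la)\ot\F$ are finite dimensional. Identities involving unbounded homogeneous operators are understood on the algebraic sum of the weight spaces.

\subsection{A limit of unitarized $R$-matrices}
For $V=L(\la)$ let $B_V$ act on $V_\mu$ by $q^{(C_\mu-C_\la)/2}$. Extend $B$ to direct sums.

\begin{lemma}\label{limit}
For $V=L(\la)$ there is a weight preserving unitary $X^V$ on $V\ot\F$ such that
\begin{gather}
X^V(F_i\ot1+K_i^{-1}\ot f_i)=(1\ot f_i)X^V,\label{X1}\\
\langle v'\ot\Om,X^V(v\ot\Om)\rangle=\langle v',B_Vv\rangle,\qquad v,v'\in V.\label{X2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\La=n\rho$, and identify $(V\ot L(\La))_{\La+\mu}$ with $(V\ot\F)_\mu$ for large $n$. On this space the operators $\bar R$ are unitary for a sequence of inner products which converges to that of $V\ot\F$. By a diagonal argument, a subsequence converges on every weight space to a unitary $X^V$. Under the identification,
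\[
\De(F_i)=F_i\ot1+K_i^{-1}\ot f_i,\qquad\Dop(F_i)\to1\ot f_i,\qquad\Dop(F_i^*)\to1\ot f_i^*.
\]
This gives \eqref{X1}.

Let $M_\mu$ be the joint kernel of the $\Dop(F_i^*)$ in weight $\La+\mu$. For $x\in M_\mu$ the vector $\bar R^*x$ is singular for $\De$. So by \eqref{absR}
\[
\bar R^*x=q^{(C_{\La+\mu}-C_\La-C_\la)/2}R^{-1}x=q^{(\La,\mu)+(C_\mu-C_\la)/2}R^{-1}x .
\]
For $v\in V_\mu$, formula \eqref{R} gives $(R^{-1})^*(v\ot v_\La)=R_{21}^{-1}(v\ot v_\La)=q^{-(\La,\mu)}v\ot v_\La$. Therefore
\begin{equation}\label{sing}
\langle x,\bar R(v\ot v_\La)\rangle=\langle x,B_Vv\ot v_\La\rangle,\qquad x\in M_\mu .
\end{equation}

Decompose $V\ot L(\La)$ into simple modules and apply Lemma \ref{char}(ii). For large $n$ and all $\mu'$ with $\mu\le\mu'\le\la$ we get
\[
\sum_{\ga\in Q_+}\dim M_{\mu'+\ga}\dim\F_{-\ga}=\sum_{\ga\in Q_+}\dim V_{\mu'+\ga}\dim\F_{-\ga}.
\]
By descending induction, $\dim M_\mu=\dim V_\mu$. Along a further subsequence, orthonormal bases of $M_\mu$ converge to an orthonormal set killed by all $1\ot f_i^*$. This set lies in $V_\mu\ot\Om$, and by dimension it is a basis of that space. Passing to the limit in \eqref{sing} gives \eqref{X2}.
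\end{proof}

The operator $X^V$ is unitary and preserves weights. So \eqref{X1} also holds with $F_i^*,f_i^*$ in place of $F_i,f_i$. Both \eqref{X1} and \eqref{X2} extend to direct sums.

\begin{proposition}
The operators $X^V$ form a unitary family on $\ol\F$.
\end{proposition}

\begin{proof}
Let $V=L(\la)$ and $V'=L(\la')$. By \eqref{X1}, both $X^V_{13}X^{V'}_{23}$ and $X^{V\ot V'}$ conjugate
\[
F_i\ot1\ot1+K_i^{-1}\ot F_i\ot1+K_i^{-1}\ot K_i^{-1}\ot f_i
\]
into $1\ot1\ot f_i$. Hence the unitary $X^V_{13}X^{V'}_{23}(X^{V\ot V'})^*$ commutes with all $1\ot1\ot f_i$ and $1\ot1\ot f_i^*$. It preserves the joint kernel $V\ot V'\ot\Om$ of the latter operators, and so it equals $J\ot1$ for a weight preserving unitary $J$ on $V\ot V'$. We must show that $J=\bar R$.

Call an operator on $V\ot V'$ \emph{triangular} if it maps each $V_\mu\ot V'_\nu$ into $\bigoplus_{\ga\in Q_+}V_{\mu-\ga}\ot V'_{\nu+\ga}$ and its component with $\ga=0$ is a positive scalar on $V_\mu\ot V'_\nu$. Weight spaces are finite dimensional, so triangular operators form a group. Its only unitary element is $1$.

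By \eqref{X2}, $JB_{V\ot V'}$ is the compression of $X^V_{13}X^{V'}_{23}$ to $V\ot V'\ot\Om$. The operator $X^{V'}$ maps $V'_\nu\ot\Om$ into $\bigoplus_\ga V'_{\nu+\ga}\ot\F_{-\ga}$. So this compression is triangular, with diagonal part $B_V\ot B_{V'}$.

On the other hand, $\bar RB_{V\ot V'}=R_{21}^{-1}|R|B_{V\ot V'}$ by \eqref{polar}. By \eqref{absR}, the operator $|R|B_{V\ot V'}$ is the scalar $q^{(C_\mu-C_\la-C_{\la'})/2}$ on the whole weight space $(V\ot V')_\mu$. By \eqref{R}, $R_{21}^{-1}$ is triangular. Thus the unitary
\[
J\bar R^{-1}=(JB_{V\ot V'})(\bar RB_{V\ot V'})^{-1}
\]
is triangular, and it equals $1$.
\end{proof}

\subsection{The action of $a_\La$}
For $t\in T$ let $\pi_t$ be the representation of $\CC$ on $\ol\F$ defined by $(t\ot1)X$, and put $\pi=\pi_1$. If $c$ has biweight $(\mu,\nu)$, then $\pi_t(c)=t(\mu)\pi(c)$, and this operator has degree $\nu-\mu$.

\begin{proposition}\label{irr}
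We have $\pi_t(a_\La)=t(\La)k_\La$. The representations $\pi_t$ are irreducible and pairwise inequivalent.
\end{proposition}

\begin{proof}
Let $a=\pi(a_\La)$. It has degree $0$, and $a\Om=a^*\Om=\Om$ by \eqref{X2}. The $(v_\La,v_\La)$ entry of the starred form of \eqref{X1} is $q^{-(\La,\al_i)}af_i^*=f_i^*a$. So $a^*f_i=q^{-(\La,\al_i)}f_ia^*$, whence $a^*=k_\La$. This proves the formula, and the spectra of the $\pi_t(a_\La)$ determine $t$.

The $(v_\rho,v_\rho)$ entry of \eqref{X1} now gives $\pi(u_{v_\rho,F_iv_\rho})=(q_i-q_i^{-1})k_\rho f_i$. Hence $\Om$ is cyclic. An operator commuting with $\pi_t(\CC)$ preserves the eigenspace $\Cset\Om$ of $k_\rho$, so it is scalar.
\end{proof}

In particular $a_\La\ne0$. The spaces $\ol{L(\La)}\ot L(\La)$ of generators of $\TT$ are pairwise nonisomorphic simple bimodules (here the bar denotes the conjugate space). So their direct sum embeds in $\A$: there are no linear relations among the matrix coefficients.

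\section{The Haar integral on $\CC$}

\subsection{Definitions}
A bounded functional $\varphi$ on $\CC$ is invariant under $\lact$ if $\varphi(x\lact c)=\epsilon(x)\varphi(c)$ for all $x\in U_q\g$ and $c\in\A$. Invariance under $\ract$ is defined in the same way. The unitarity relations for $L(\La)$ are infinite sums, and an integral should respect them. This is the counterpart of countable additivity.

\begin{definition}
A state $\varphi$ on $\CC$ is \emph{tight} if
\begin{equation}\label{tight}
\sum_m\varphi(u_{\xi,e_m}u_{\xi,e_m}^*)=\sum_m\varphi(u_{e_m,\xi}^*u_{e_m,\xi})=\|\xi\|^2
\end{equation}
for all $\La\in P_+$ and $\xi\in L(\La)$, where $\{e_m\}$ is an orthonormal weight basis of $L(\La)$. A \emph{Haar integral} is a tight state which is invariant under at least one of the two actions.
\end{definition}

Every normal state in a representation $\pi_Y$ is tight. In finite type every state is tight, so the definition is the usual one.

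We call a possibly infinite weight on $\CC$ \emph{bi-invariant} if, for each $i$, it is a sum of bounded positive functionals invariant under both actions of $U_{(i)}$. A finite weight with this property is invariant under both actions of $U_q\g$.

\subsection{Statement of the main result}
For $\la\in\rho+P_+$ put
\[
Z(\la)=\tr_{\ol\F}k_{2\la}=\prod_{\be\in\De_+}\big(1-q^{-(2\la,\be)}\big)^{-\mult\be}\in(1,\infty].
\]
Since $U^-$ is a quotient of a free algebra,
\begin{equation}\label{free}
Z(\la)<\infty\quad\text{if}\quad\sum_{i=1}^lq^{-(2\la,\al_i)}<1 .
\end{equation}
Define a weight on $\CC$ by
\[
\tH(c)=\int_T\tr_{\ol\F}\pi_t(a_\rho^*\,c\,a_\rho)\,dt,\qquad c\ge0 .
\]
By Proposition \ref{irr}, $\tH(1)=Z(\rho)$ and $\tH(a_\La a_\La^*)=Z(\La+\rho)$.

\begin{theorem}\label{main}
Let $\g$ be the Kac--Moody algebra of an indecomposable symmetrizable generalized Cartan matrix, and let $q>1$.

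(i) The algebra $\CC$ has a Haar integral if and only if $Z(\rho)<\infty$. In that case the Haar integral is unique, it is invariant under both actions, and for all $c\in\CC$
\begin{equation}\label{haar}
H(c)=\prod_{\be\in\De_+}\big(1-q^{-(2\rho,\be)}\big)^{\mult\be}\int_T\tr_{\ol\F}\pi_t(a_\rho a_\rho^*c)\,dt .
\end{equation}

(ii) In finite and affine type $Z(\rho)<\infty$ for all $q>1$. In indefinite type $Z(\rho)<\infty$ if and only if $q>q_c$, where $q_c\in(1,\sqrt l\,]$ is the largest real zero of
\[
D(q)=\sum_{w\in W}(-1)^{\ell(w)}q^{(2\rho,w\rho-\rho)} .
\]

(iii) For every $q>1$ the weight $\tH$ is bi-invariant. If $Z(\La+\rho)$ and $Z(\La'+\rho)$ are finite, then the product below is $\tH$-integrable and
\begin{equation}\label{schur}
\tH\big(u^\La_{\xi,\eta}(u^{\La'}_{\xi',\eta'})^*\big)=\delta_{\La,\La'}\,Z(\La+\rho)\,q^{-(2\rho,\La)}\langle\xi,\xi'\rangle\langle\eta',K_{2\rho}\eta\rangle .
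\end{equation}
\end{theorem}

We prove the invariance of $\tH$ in Sections \ref{s-inner} and \ref{s-inv}, and formula \eqref{schur} in Section \ref{s-schur}. Parts (i) and (ii) are proved in Sections \ref{s-unique} and \ref{s-crit}. Section \ref{s-compare} deduces \eqref{RY}. No uniqueness is asserted for the infinite weight in (iii).

\subsection{Proof of invariance: the actions are inner}\label{s-inner}

\begin{lemma}\label{inner}
Let $\sigma$ be $\pi$ or $\pi\circ\kappa$. For each $i$ there is an operator $g$ on $\F$ of degree $-\al_i$ such that $k_\rho g$ is bounded and
\begin{equation}\label{ad}
\sigma(F_i\lact c)=g\,\sigma(c)-\sigma(K_i^{-1}\lact c)\,g,\qquad c\in\A .
\end{equation}
\end{lemma}

\begin{proof}
We have $\sigma=\pi_Y$ with $Y=X$ or $Y=X^*$. In both cases $Y$ preserves weights and $\sigma(a_\rho)=k_\rho$. Put $b=\sigma(u_{v_\rho,F_iv_\rho})$. This operator is bounded and has degree $-\al_i$.

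In \eqref{RTT} let $V=L(\rho)$, and take the $(v_\rho,F_iv_\rho)$ entry in the first factor. Using \eqref{R} and $E_iF_iv_\rho=(q_i-q_i^{-1})v_\rho$, we obtain
\[
Y^{V'}\big(K_{\rho-\al_i}\ot b+(q_i-q_i^{-1})K_\rho F_i\ot k_\rho\big)=(K_\rho\ot b)Y^{V'} .
\]
Multiply on the left by $K_{-\rho}\ot k_{-\rho}$, which commutes with $Y^{V'}$. With $g=(q_i-q_i^{-1})^{-1}k_{-\rho}b$ the result is
\[
Y^{V'}(F_i\ot1+K_i^{-1}\ot g)=(1\ot g)Y^{V'} .
\]
The entries of this identity give \eqref{ad} for $c=u_{\xi,\eta}$. By unitarity the same identity holds with $F_i^*,g^*$ in place of $F_i,g$. Since $S(F_i)^*=-F_i^*K_i$, it follows that for such $c$
\begin{align*}
\sigma(F_i\lact c^*)&=-\big(g^*\sigma(K_i\lact c)-\sigma(c)g^*\big)^*\\
&=g\,\sigma(c^*)-\sigma(K_i^{-1}\lact c^*)\,g .
\end{align*}
Finally, by the formula for $\De(F_i)$, the elements satisfying \eqref{ad} form a unital subalgebra.
\end{proof}

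\subsection{Proof of invariance: summation along root strings}\label{s-inv}
For $\nu\in Q$ let $p_\nu$ be the projection onto $\F_\nu$. Define a bounded positive functional
\[
H_\nu(c)=q^{(2\rho,\nu)}\int_T\tr\big(p_\nu\pi_t(c)\big)\,dt .
\]
Then $\tH=\sum_\nu H_\nu$. If $c$ has biweight $(0,0)$, then $H_\nu(c)=q^{(2\rho,\nu)}\tr_{\F_\nu}\pi(c)$. On all other biweights $H_\nu$ vanishes. The functional $H_\nu\circ\kappa$ has the same description, with $\pi\circ\kappa$ in place of $\pi$.

Fix $i$. For a coset $\Sigma\in Q/\Zset\al_i$ put $H_\Sigma=\sum_{\nu\in\Sigma}H_\nu$. The spaces $\F_{\nu-n\al_i}$ vanish for $n\ll0$. Their dimensions grow at most polynomially in $n$, because they are spanned by words with a fixed number of letters different from $F_i$. So $H_\Sigma$ is bounded, and $\tH=\sum_\Sigma H_\Sigma$. The next lemma therefore proves that $\tH$ is bi-invariant.

\begin{lemma}\label{string}
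The functionals $H_\Sigma$ and $H_\Sigma\circ\kappa$ are invariant under the action $\lact$ of $U_{(i)}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be one of the two, and let $\sigma$ and $g$ be the corresponding data in Lemma \ref{inner}. Invariance under the $K_\mu$ is clear. To prove $\varphi(F_i\lact c)=0$ we may assume that $c$ has biweight $(0,\al_i)$. Then
\[
\sigma(F_i\lact c)=g\,\sigma(c)-q_i^{-2}\sigma(c)\,g .
\]
Put $s_\nu=q^{(2\rho,\nu)}\tr_{\F_\nu}(g\sigma(c))$. We have $\tr_{\F_\nu}(\sigma(c)g)=\tr_{\F_{\nu-\al_i}}(g\sigma(c))$ and $q^{(2\rho,\al_i)}=q_i^2$. Therefore
\[
\varphi(F_i\lact c)=\sum_{\nu\in\Sigma}(s_\nu-s_{\nu-\al_i}).
\]
The estimate $|s_\nu|\le q^{(\rho,\nu)}\dim\F_\nu\,\|k_\rho g\|\,\|c\|$ shows that $s_\nu\to0$ at both ends of $\Sigma$. So the sum is zero. Finally, $\varphi$ is Hermitian and $(F_i^*\lact c)^*=-F_iK_i\lact c^*$. Hence $\varphi(F_i^*\lact c)=0$ as well.
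\end{proof}

\subsection{Proof of the orthogonality relations}\label{s-schur}
Put $x^\dagger=S^2(x)^*=K_{-2\rho}x^*K_{2\rho}$. If $\varphi$ is invariant under the action $\lact$ of $U_{(i)}$, then
\begin{equation}\label{dagger}
\varphi\big((x\lact c)d^*\big)=\varphi\big(c\,(S(x)\lact d^*)\big)=\varphi\big(c\,(x^\dagger\lact d)^*\big),\qquad x\in U_{(i)} .
\end{equation}

Let $N=\{c\in\A:\tH(cc^*)<\infty\}$. For $c,d\in N$ the series $\tH(cd^*)=\sum_\nu H_\nu(cd^*)$ converges absolutely by the Cauchy--Schwarz inequality. We claim that $N$ is stable under both actions.

Fix $c\in\A$ and $x\in U_{(i)}$. Let $m$ be the spectral radius of $x^\dagger x$ on the finite dimensional space $U_{(i)}\lact c$. Take a positive $\varphi$ satisfying \eqref{dagger}, and divide this space by the radical of the form $\varphi(de^*)$. On the quotient $x^\dagger$ is the adjoint of $x$, so
\[
\varphi\big((x\lact c)(x\lact c)^*\big)\le m\,\varphi(cc^*).
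\]
The constant $m$ does not depend on $\varphi$. Summing over $\varphi=H_\Sigma$ shows that $N$ is stable under $\lact$. Summing over $\varphi=H_\Sigma\circ\kappa$ shows the same for $\kappa(N)$. This proves the claim. Summing \eqref{dagger} shows that its outer terms agree for $\tH$ on $N$ and for $\tH\circ\kappa$ on $\kappa(N)$. This holds for every $i$, hence for all $x\in U_q\g$.

If $Z(\La+\rho)<\infty$, then $a_\La\in N$, and so every $u^\La_{\xi,\eta}$ lies in $N$. Consider the left side of \eqref{schur}. By \eqref{dagger}, replacing $\eta$ by $x\eta$ has the same effect as replacing $\eta'$ by $x^\dagger\eta'$. By Schur's lemma, as a function of $\eta,\eta'$ it is a multiple of $\delta_{\La,\La'}\langle\eta',K_{2\rho}\eta\rangle$.

Next apply \eqref{dagger} to $\tH\circ\kappa$, with $c=u_{\eta,\xi}^*$ and $d=u_{\eta',\xi'}^*$. Since $S(x^\dagger)^*=S(x)$, replacing $\xi$ by $S(x)^*\xi$ has the same effect as replacing $\xi'$ by $S(x)\xi'$. So the left side of \eqref{schur} is also a multiple of $\langle\xi,\xi'\rangle$. The constant is fixed by $\tH(a_\La a_\La^*)=Z(\La+\rho)$. This proves part (iii).

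\subsection{Existence and uniqueness}\label{s-unique}
Suppose that $Z(\rho)<\infty$. Then $\pi_t(a_\rho a_\rho^*)=k_{2\rho}$ is of trace class, and \eqref{haar} is the state $\tH/Z(\rho)$. It is invariant under both actions by (iii). It is tight by the unitarity of $X$ and monotone convergence.

Conversely, let $\varphi$ be a tight state invariant under $\lact$. By \eqref{dagger} and Schur's lemma,
\[
\varphi\big(u^\La_{\xi,\eta}(u^{\La'}_{\xi',\eta'})^*\big)=\delta_{\La,\La'}\,m_\La(\xi,\xi')\,q^{-(2\rho,\La)}\langle\eta',K_{2\rho}\eta\rangle
\]
for some sesquilinear forms $m_\La$. Put
\[
d_\La=\sum_{\ga\in Q_+}\dim L(\La)_{\La-\ga}\,q^{-(2\rho,\ga)}\in[1,\infty].
\]
Condition \eqref{tight} forces $d_\La<\infty$ and $m_\La(\xi,\xi)=\|\xi\|^2/d_\La$. By Lemma \ref{span}(ii) this determines $\varphi$.

By \eqref{free} we can choose $\La=n\rho$ with $Z(\La+\rho)<\infty$. The series $\sum_m\pi_t(u_{v_\La,e_m}u^*_{v_\La,e_m})$ increases strongly to $1$. So \eqref{schur} and monotone convergence give
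\[
Z(\rho)=\tH(1)=d_\La\,Z(\La+\rho)<\infty .
\]
Thus $H$ exists and $\varphi=H$. In particular $H\circ\kappa=H$. If instead $\varphi$ is invariant under $\ract$, apply the argument to the tight state $\varphi\circ\kappa$. This proves part (i).

\subsection{The critical value}\label{s-crit}
In finite and affine type the number of roots of a given height, counted with multiplicity, is bounded. So $Z(\rho)<\infty$ for all $q>1$.

In general write $Z(\rho)=\sum_{m\ge0}z_m$, where
\[
z_m=\sum_{\hgt\ga=m}\dim U^-_{-\ga}\,q^{-(2\rho,\ga)} .
\]
The algebra $U^-$ is generated in height $1$, so $z_{m+n}\le z_mz_n$. Hence $Z(\rho)<\infty$ if and only if $z_m<1$ for some $m$. This condition is open in $q$ and is preserved when $q$ increases. By \eqref{free} it holds for $q>\sqrt l$. So it defines an interval $(q_c,\infty)$ with $1\le q_c\le\sqrt l$.

Let $\g$ be of indefinite type. Then there is $\be\in\De_+$ with $(\be,\be)<0$, and $\bigoplus_{j\ge1}\g_{j\be}$ is an infinite dimensional free Lie algebra on homogeneous generators \cite[Proposition 5.5, Theorem 5.6 and Corollary 11.12]{Kac}. If two of the generators have degrees $j\be$ and $j'\be$, then Lemma \ref{char}(i) gives
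\[
Z(\rho)\ge\sum_{n\ge0}\big(q^{-j(2\rho,\be)}+q^{-j'(2\rho,\be)}\big)^n .
\]
This is infinite for $q$ near $1$, so $q_c>1$.

The map $w\mapsto\rho-w\rho\in Q_+$ is injective. Hence $D(q)$ converges absolutely and locally uniformly for $q>1$. By the denominator identity, $D(q)Z(\rho)=1$ for $q>q_c$. By monotone convergence $Z(\rho)\to\infty$ as $q$ decreases to $q_c$. So $D(q_c)=0$ and $D$ has no larger zero. This completes the proof of Theorem \ref{main}.

\begin{example}
For $l=2$ and $a_{12}=a_{21}=-3$ we have
\[
D(q)=1-2q^{-2}+2q^{-10}-2q^{-32}+2q^{-90}-\cdots,
\]
and $q_c\approx1.348$.
\end{example}

\subsection{Comparison with finite type}\label{s-compare}
Let $\dim\g<\infty$, and identify $\CC$ with $\CC_q(K)$ by Proposition \ref{finite}. Then $H$ is the usual Haar state, and $a_\La$ is a multiple of the element $a_{\La,w_\circ}$ of \cite{RY}. By Soibelman's classification \cite{S}, the irreducible representations which do not annihilate $a_{\rho,w_\circ}$ are the $\pi_{w_\circ,t}$. By \cite[Proposition 4.3]{RY}, the operator $\pi_{w_\circ,t}(a_{\La,w_\circ})$ is $t(\La)$ times a positive operator of norm $\prod_{\be\in\De_+}q^{-(\La,\be)}$. Comparing with Proposition \ref{irr}, we get $\pi_t\cong\pi_{w_\circ,tt_0}$ for a fixed $t_0\in T$, and
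\[
a_\rho a_\rho^*=\prod_{\be\in\De_+}q^{(2\rho,\be)}\;a_{\rho,w_\circ}a_{\rho,w_\circ}^* .
\]
Substituting this in \eqref{haar} gives \eqref{RY}.

\begin{remark}\label{untwisted}
The factor $\bar R$ in \eqref{mult} cannot be omitted when $\dim\g=\infty$. Without it the right action on products goes through $\De$. The computation \eqref{dagger} for that action shows that an invariant state satisfies
\[
\varphi(u_{\xi,\eta}^*u_{\xi,\eta})=m(\eta)\langle\xi,K_{-2\rho}\xi\rangle
\]
for some $m(\eta)\ge0$. The left side is at most $\|\xi\|^2\|\eta\|^2$, while $K_{-2\rho}$ is unbounded on an infinite dimensional $L(\La)$. So $m=0$ and $\varphi$ is not tight.
\end{remark}

\section{An application: the $c$-function of a quantum Kac--Moody group}

Assume that $Z(\rho)<\infty$. The operators $|\pi_t(a_\La)|=k_\La$ commute. They are the quantum counterpart of the modulus of the diagonal factor in the Gauss decomposition. The Fourier transform of their joint distribution under $H$ is
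\[
\mathbf c^q(\la)=Z(\rho)^{-1}\tr_{\ol\F}k_{2\rho+\mathrm i\la},\qquad\la\in\h^*_\Rset .
\]
In finite type this is the function attached to $w_\circ$ in \cite[Section 7]{RY}, up to a shift of the argument and an exponential factor. The problem of interpreting a $c$-function for a general Kac--Moody group is raised in \cite[\S0.2]{P1}. In the quantum setting the product over the roots converges without regularization.

\begin{proposition}
We have
\[
\mathbf c^q(\la)=\prod_{\be\in\De_+}\left(\frac{1-q^{-(2\rho,\be)}}{1-q^{-(2\rho+\mathrm i\la,\be)}}\right)^{\mult\be}.
\]
Let $\g$ be untwisted affine, with null root $\delta$, and let $\mathring\De_+$ be the positive roots of the underlying finite root system. Put $p=q^{-(2\rho,\delta)}$ and $\theta(x)=\prod_{n\ge0}(1-p^nx)(1-p^{n+1}/x)$. If $(\la,\delta)=0$, then
\[
\mathbf c^q(\la)=\prod_{\al\in\mathring\De_+}\frac{\theta(q^{-(2\rho,\al)})}{\theta(q^{-(2\rho+\mathrm i\la,\al)})}
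\]
and
\[
\lim_{q\to1}\mathbf c^q(\la)=\prod_{\al\in\mathring\De_+}\frac{\sin\big(\pi(2\rho,\al)/(2\rho,\delta)\big)}{\sin\big(\pi(2\rho+\mathrm i\la,\al)/(2\rho,\delta)\big)} .
\]
\end{proposition}

\begin{proof}
The first formula is an absolutely convergent specialization of Lemma \ref{char}(i). If $(\la,\delta)=0$, the imaginary roots contribute $1$. The positive real roots are $\al+n\delta$ and $-\al+(n+1)\delta$, with $\al\in\mathring\De_+$ and $n\ge0$. This gives the second formula. In terms of Jackson's gamma function,
\[
\theta(p^z)=\frac{(1-p)\prod_{n\ge1}(1-p^n)^2}{\Gamma_p(z)\Gamma_p(1-z)} .
\]
The limit follows from $\Gamma_p\to\Gamma$ as $p\to1$ and Euler's reflection formula.
\end{proof}

Products of sines of this form are Pickrell's conjectural expression for the diagonal distribution of his measures on classical loop groups; see \cite{P2}. The proposition obtains them as limits of exact quantum formulas. It does not show that $H$ converges to one of those measures.

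\end{document}
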